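\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{\mathcal M}

\title{EXACT LAPLACE METHOD FOR THE OUTER AND INNER HORIZON OF ARBITRARILY DISTORTED BLACK HOLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{0.5cm} PACS numbers: 04.70.-s, 04.50.Gh, 04.65.+e \vspace{0.5cm}

\begin{abstract}
Laplace's escape-speed argument is known to reproduce, formally, both horizon radii of the Kerr-Newman black hole. We prove an exact version for non-degenerate, stationary, axisymmetric black holes that are analytic at the event horizon and distorted by arbitrary exterior matter. It holds in every theory whose reduction to three dimensions is a symmetric-space sigma model, including Einstein-Maxwell theory, Kaluza-Klein theory and $N=8$ supergravity. The energy of a probe on the axis inside the hole is found in closed form from the fields on the event horizon. It has a second simple zero exactly when $4J^2+I_4\neq0$, where $J$ is the angular momentum and $I_4$ the quartic charge invariant. That zero is then an analytic inner horizon, and the horizon areas satisfy $A_+A_-=16\pi^2|4J^2+I_4|$. This extends the Ansorg-Hennig theorem beyond Einstein-Maxwell theory. It proves the Page-Shoom conjecture for these theories and for $D$-dimensional vacuum black holes and black rings with $D-3$ rotational symmetries.
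\end{abstract}

\vspace{0.5cm}

For Michell and Laplace [1], a body of mass $M$ and radius $R$ becomes dark when a probe of mass $m$, leaving it at the speed of light, has no energy to spare. In geometric units this means
\begin{equation}
E_{tot}=\frac m2-\frac{mM}{R}=0 ,
\end{equation}
which gives the Schwarzschild radius. Pankovi\'c, Ciganovi\'c and Ivanovi\'c [2] replaced the body by a rotating charged shell and arrived at
\begin{equation}\label{pci}
E_{tot}=\frac m2\,\frac{R^2-2MR+a^2+Q^2}{R^2}=0,\qquad a=\frac JM .
\end{equation}
The roots are the Kerr-Newman horizon radii. As those authors say, the agreement is formal, and it concerns one explicit family of solutions.

The strongest general result on the two horizons that we know of is due to Ansorg and Hennig [3,4]. An Einstein-Maxwell black hole surrounded by arbitrary stationary axisymmetric matter has a regular inner horizon unless $J=Q=0$, and $A_+A_-=16\pi^2(4J^2+Q^4)$. In supergravity and in higher dimensions, similar products have been computed for explicit isolated solutions [5,6,7] and for a static distorted family [8]. Page and Shoom [9] conjectured that such products survive adiabatic distortion in general.

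Here we shall turn the Laplace method into a theorem that covers distorted black holes in a large class of theories. We shall send the probe along the rotation axis, where its energy balance has exactly the Newtonian form. To find the potential, we shall solve the field equations inside the hole by taking a matrix mean of the event horizon data over circles on a sphere. Solving the reduced Einstein equations by matrix factorization is an old idea [10]. The new step is a change of variables that makes the data regular at both poles at once. The circles can then cross the whole sphere, and the inner horizon appears when they shrink to the antipodal point.

Suppose, then, that a four-dimensional stationary axisymmetric black hole has a non-degenerate event horizon with spherical sections. Near the horizon let the only fields be gravity, abelian gauge fields with $t$ and $\varphi$ components, and neutral scalars without a potential. Nothing is assumed about the matter farther out. As in [4], we write the metric near the horizon as
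\begin{equation}\label{metric}
ds^2=\frac{e^{K}}{u}\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+u\sin^2\theta\,(d\varphi-\omega\,dt)^2-\frac{\Delta}{u}\,dt^2 ,
\end{equation}
where
\[
\Delta=(r-r_+)(r-r_-),\quad r_\pm=r_0\pm\sigma,\quad r=r_0+\sigma x,\quad y=\cos\theta,\quad \sigma>0 .
\]
We make the regularity assumptions of [4]. The functions $u>0$, $K$, $\omega$ and the matter fields are analytic in $(x,y)$ near the segment $x=1$, $|y|\le1$, and are regular on the horizon and the axis. In particular $K$ and $\omega$ are constant at $x=1$, and $e^K=u^2$ at $y=\pm1$. So far $r_-$ is only a constant in the coordinates. For the Schwarzschild metric, $u=r^2$ and $r_-=0$ is the singularity.

The axis is totally geodesic, with metric $-(\Delta/u)dt^2+(u/\Delta)dr^2$. Hence $r$ is an affine parameter for axial light rays, as in the spherical metrics discussed in [11]. A neutral probe moving freely along the axis, with proper time $s$ and Killing energy $m\varepsilon$, obeys
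\begin{equation}
\frac m2\Big(\frac{dr}{ds}\Big)^2+V(r)=\frac m2(\varepsilon^2-1),\qquad V=\frac m2\Big(\frac\Delta u-1\Big).
\end{equation}
Laplace's condition, zero total energy at unit speed, therefore becomes
\begin{equation}\label{laplace}
E_{tot}(R)=\frac m2+V(R)=\frac m2\,\frac{\Delta}{u}\bigg|_{r=R,\;y=1}=0 .
\end{equation}
The root $R=r_+$ is immediate. Whether there is a second root depends on the behavior of $u$ deep inside the hole, and for this we need the field equations.

Suppose further that the theory belongs to the class of Breitenlohner, Maison and Gibbons [12]. Reduction along $\partial_\varphi$ then gives three-dimensional gravity coupled to a sigma model on the Riemannian symmetric space of a simple group $G$. Examples are vacuum gravity with $SL(2,\mathbb R)$, Einstein-Maxwell theory with $SU(2,1)$, Kaluza-Klein theory with $SL(D-2,\mathbb R)$, dilaton-axion gravity with $Sp(4,\mathbb R)$, the STU model with $SO(4,4)$, and $N=8$ supergravity with $E_{8(8)}$. We use the following standard facts about this reduction [12,13].

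The group $G$ can be taken to be a connected real matrix group closed under transposition. Its Lie algebra contains the Ehlers generators $E$, $F=E^T$, $H=[E,F]$, and is graded by the eigenvalues of $\ad H$:
\[
\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2,\quad \g_2=\mathbb RE,\quad \g_{-2}=\mathbb RF,\quad \g_0=\mathbb RH\oplus\mathfrak l .
\]
The four-dimensional duality algebra $\mathfrak l$ commutes with $E$ and $F$. The matrix $H$ has integer eigenvalues, so $\mu^H$ is single-valued for complex $\mu\ne0$. We put $(\xi,\zeta)=2\tr(\xi\zeta)/\tr H^2$, so that $(E,F)=1$.

The symmetric space consists of the exponentials $P$ of the symmetric elements of $\g$. Each has a unique expression
\begin{equation}\label{P}
P=n^TX^{-H}\M\,n,\qquad n=\exp(\psi+YE),
\end{equation}
with $X>0$, $\psi\in\g_1$, and $\log\M$ a symmetric element of $\mathfrak l$. Here $X=u\sin^2\theta$, the matrix $\M$ holds the scalars, $\psi$ holds the electric and magnetic potentials, and $Y$ is the twist potential. Each $P$ defines a norm $\|\xi\|_P^2=(P^{-1}\xi^TP,\xi)$ on $\g$. If $P=W^TW$, then $\|\xi\|_P=\|\Ad(W)\xi\|_1$.

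Define the twist form by $\chi E=dY\,E+\frac12[\psi,d\psi]$. For a one-form $\beta$ let $\star\beta=\sigma[(1-y^2)\beta_y\,dx+(1-x^2)\beta_x\,dy]$. The sigma model equation is
\begin{equation}\label{wave}
\partial_x\big[(1-x^2)P^{-1}\partial_xP\big]=\partial_y\big[(1-y^2)P^{-1}\partial_yP\big].
\end{equation}
With a suitable orientation, $\omega$ and the vector $\mathcal F$ of field strengths and their duals are given by
\begin{equation}\label{dual}
d\omega=X^{-2}\star\chi,\qquad
\mathcal F=d\psi\wedge(d\varphi-\omega\,dt)+X^{-1}C(\M)\star d\psi\wedge dt ,
\end{equation}
where the linear map $C(\M)$ is analytic in $\M$. Finally, the three-metric $e^K\sin^2\theta\,(dr^2/\Delta+d\theta^2)-\Delta\sin^2\theta\,dt^2$ has Ricci tensor
\begin{equation}\label{ricci}
\frac{dX^2}{2X^2}+T,\qquad
T=\frac{\chi^2}{2X^2}+\frac{\|d\psi\|^2_{\M}}{2X}+\frac14(\M^{-1}d\M,\M^{-1}d\M).
\end{equation}

On a regular axis $\psi$ is constant. By (\ref{dual}), $\chi_y$ vanishes there to first order in $1-y^2$, and $\chi_x$ to second order. So near the north axis $y=1$ and the south axis $y=-1$, respectively,
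\begin{equation}\label{reg}
X=(1-y^2)u,\qquad n=\exp\big[(1\mp y)\psi_1+(1\mp y)^2Y_1E\big]\,n_{N,S},
\end{equation}
with constant $n_N,n_S$ and analytic $u>0$, $\M$, $\psi_1$, $Y_1$. We fix the additive constants in the potentials by $n_N=1$. Then
\[
n_S=\exp(2q+8JE),
\]
where, up to signs that will not matter, $q\in\g_1$ is the vector of electric and magnetic charges of the hole and $J$ is its angular momentum. The latter is the Komar integral together with its gauge field part, taken in the gauge in which $\psi$ has opposite values at the poles.

Put $F_N=F$ and $F_S=\Ad(n_S^{-1})F$. Since $\Ad(e^{YE})F=F+YH-Y^2E$ and $\Ad(e^\psi)H=H-\psi$, we have
\begin{equation}\label{I}
I:=-\frac1{16}(F_N,F_S)=4J^2+I_4,\qquad I_4:=-\frac1{24}\big((\ad q)^4F,F\big).
\end{equation}
Thus $I_4$ is a duality-invariant quartic polynomial in the charges. For $N=8$ supergravity it is Cartan's invariant, and we check below that it equals $Q^4$ in Einstein-Maxwell theory.

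The role of $I$ comes from an algebraic fact. {\it If $I\ne0$, there is $g\in G$ with}
\begin{equation}\label{adapt}
\Ad(g)F\in\mathbb RF_N,\qquad \Ad(g)E\in\mathbb RF_S .
\end{equation}
To prove it, note that the $E$-component of $F_S$ is $c=-16I\ne0$. Conjugation by $\exp\g_{-1}$ or $\exp\g_{-2}$ fixes $F$. Since $\ad E:\g_{-1}\to\g_1$ is bijective, a conjugation of the first kind removes the $\g_1$-component of $F_S$. One of the second kind then removes its $H$-component. This leaves $\xi=cE+\xi_0+\xi_{-1}+\xi_{-2}$ with $\xi_0\in\mathfrak l$. The identity
\[
[\xi,[\xi,\zeta]]=-2(\xi,\zeta)\,\xi\qquad(\zeta\in\g)
\]
holds for $\xi=F$ by the grading, and hence for all conjugates of $F$. For $\zeta=H$, its components of degree $1$ and $0$ read $3c[E,\xi_{-1}]=0$ and $4c[E,\xi_{-2}]=0$, so $\xi_{-1}=\xi_{-2}=0$. For $\zeta=F$ it then reads $-2c^2E=-2c\,\xi$. Thus $\xi=cE$, which proves (\ref{adapt}).

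Now take an auxiliary sphere with stereographic coordinate $\mu=e^{i\alpha}\tan(\theta/2)$. For $g\in G$ consider the Hermitian matrix
\begin{equation}\label{h}
h=\bar\mu^{H}\,g^TPg\,\mu^{H}.
\end{equation}
{\it If $g$ satisfies the first condition in (\ref{adapt}), then (\ref{reg}) holds at $y=1$ if and only if $h$ extends analytically to $\mu=0$ and is positive definite there. If $g$ satisfies the second condition, the same is true at $y=-1$, $\mu=\infty$.} In this criterion $P$ takes values in the symmetric space, and $x$ is an analytic parameter.

Indeed, for $g=1$ equation (\ref{P}) gives
\begin{equation}\label{chol}
h=\tilde n^\dagger\Big(\frac{|\mu|^2}{X}\Big)^{H}\M\,\tilde n,\qquad
\tilde n=\exp\Big(\frac\psi\mu+\frac{Y}{\mu^2}E\Big).
\end{equation}
Since $1-y=2|\mu|^2/(1+|\mu|^2)$, condition (\ref{reg}) makes every factor analytic and invertible. Conversely, (\ref{chol}) is the block Cholesky decomposition of $h$ for the eigenspaces of $H$, so its factors are analytic wherever $h$ is analytic and positive. Taking logarithms, we find that $\ln(X/|\mu|^2)$, $\M$, $\psi/\mu$ and $Y/\mu^2$ are analytic. A rotation-invariant analytic function is analytic in $|\mu|^2$. If it is divisible by $\mu^k$, it is divisible by $|\mu|^{2k}$. This gives (\ref{reg}).

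Any other $g$ with $\Ad(g)F\in\mathbb RF$ preserves the weight filtration of the nilpotent matrix $F$. That filtration consists of the sums of the eigenspaces of $H$ with eigenvalue at most $k$. Hence $\mu^{-H}g^{\pm1}\mu^H$ are polynomials in $\mu$, and the criterion is unchanged. For the south pole use the orthogonal matrix $O=\exp[\frac\pi2(E-F)]$, whose adjoint action sends $H,E,F$ to $-H,-F,-E$. Then $O^ThO$ is (\ref{h}) with $\mu,g$ replaced by $1/\mu,gO$, and the same argument applies with $nn_S^{-1}$ in place of $n$. The criterion is proved.

From now on let $P_+(y)$ be the value of $P$ on the event horizon, and let $h$ be formed from $P_+$. There are two choices of $g$:
\begin{itemize}
\item If $I\neq0$, we take $g$ as in (\ref{adapt}). Then $h$ is analytic and positive on the whole sphere, and we work on the closed square $|x|,|y|\le1$.
\item For any $I$ we may take $g=1$. Then $h$ is analytic and positive away from the south pole, and we work on the triangular part $x+y>0$ of the square.
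\end{itemize}
We call the chosen region $\mathcal D$.

Next we define the mean. By a classical theorem [14], a positive definite Hermitian matrix function $B(\lambda)$ on $|\lambda|=1$ with absolutely convergent Fourier series has a unique factorization
\begin{equation}\label{fact}
B(\lambda)=Z(\lambda)^\dagger\,\langle B\rangle\,Z(\lambda),\qquad Z(0)=1 .
\end{equation}
Here $\langle B\rangle$ is constant and positive definite, and $Z^{\pm1}$ are power series that converge absolutely on $|\lambda|\le1$. By uniqueness, $\langle B\rangle$ is unchanged by rotations of $\lambda$, and
\begin{equation}\label{cov}
\langle U^\dagger BU\rangle=U(0)^\dagger\langle B\rangle U(0)
\end{equation}
whenever $U$ is holomorphic and invertible on the closed disc.

Both $Z$ and $\langle B\rangle$ depend analytically on $B$, in the norm of absolutely convergent series. To see this, note that the derivative of the right side of (\ref{fact}) is
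\[
Z^\dagger\big(\delta\langle B\rangle+\langle B\rangle\zeta+\zeta^\dagger\langle B\rangle\big)Z,\qquad\zeta=\delta Z\,Z^{-1}.
\]
It is inverted by separating the zero, positive and negative Fourier modes in the bracket, so the analytic inverse function theorem applies.

Put $x=\cos\tau$. The circle of angular radius $\tau$ about the point $p=(\theta,\alpha)$ of the sphere is
\begin{equation}\label{circle}
\mu(\lambda)=e^{i\alpha}\,
\frac{\sin\frac\theta2\cos\frac\tau2-\lambda\cos\frac\theta2\sin\frac\tau2}
{\cos\frac\theta2\cos\frac\tau2+\lambda\sin\frac\theta2\sin\frac\tau2},\qquad|\lambda|=1 .
\end{equation}
We define
\begin{equation}\label{mean}
h_\tau(p)=\big\langle h(\mu(\lambda))\big\rangle .
\end{equation}
The curve (\ref{circle}) is the image of $-\lambda\tan(\tau/2)$ under a rotation taking the north pole to $p$. Another such rotation only rotates $\lambda$, and the rotation can be chosen analytically near any $p$. So $h_\tau(p)$ is analytic and positive, also at the poles. It is $2\pi$-periodic in $\tau$, and it is even because $\tau\to-\tau$ amounts to $\lambda\to-\lambda$. It is therefore analytic in $x$ and $p$ over all of $\mathcal D$.

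By (\ref{cov}), $h_\tau$ depends on $\alpha$ in the same way as $h$. Hence
\begin{equation}\label{sol}
h_\tau(p)=\bar\mu^H g^T\hat P(x,y)\,g\,\mu^H,\qquad \mu=e^{i\alpha}\tan\frac\theta2 ,
\end{equation}
defines a positive matrix $\hat P$, analytic in $\mathcal D$ off the axis, with $\hat P(1,y)=P_+(y)$.

We claim that {\it $\hat P$ is the analytic continuation of the black hole field $P$.} Let $0<\tau<\min(\theta,\pi-\theta)$. Then $\mu(\lambda)$ has no zero or pole in the closed disc, and on the circle
\[
\frac{1-|\mu|^2}{1+|\mu|^2}=w:=z+\frac\rho2\Big(\lambda+\frac1\lambda\Big),\qquad z=\cos\tau\cos\theta,\quad\rho=\sin\tau\sin\theta .
\]
By (\ref{cov}), $\hat P=\langle P_+(w)\rangle$. Write $P_+(w)=\tilde ZU$, with $U=\hat PZ$ and $\tilde Z(\lambda)=Z(1/\bar\lambda)^\dagger=1+O(1/\lambda)$. These factors may be differentiated in $z$ and $\rho$. They may also be differentiated along the circle, since a rotation of $\lambda$ is one more analytic parameter. The operators
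\[
L_1=\partial_\rho+\frac\lambda\rho\,\partial_\lambda-\lambda\,\partial_z,\qquad
L_2=\lambda\,\partial_\rho-\frac{\lambda^2}\rho\,\partial_\lambda-\partial_z
\]
annihilate $w$, so $(L_iU)U^{-1}=-\tilde Z^{-1}L_i\tilde Z$. The left side has no negative Fourier modes and the right side has no positive ones. Both are therefore independent of $\lambda$, and evaluation at $\lambda=0$ gives
\[
L_1U=\hat P_\rho\hat P^{-1}U,\qquad L_2U=-\hat P_z\hat P^{-1}U .
\]
With $Z=1+\lambda Z_1+\dots$, the terms linear in $\lambda$ are
\[
\partial_\rho(\rho Z_1)=\rho\hat P^{-1}\hat P_z,\qquad \partial_z(\rho Z_1)=\rho\hat P^{-1}\hat P_\rho .
\]
Hence $\partial_\rho(\rho\hat P^{-1}\hat P_\rho)=\partial_z(\rho\hat P^{-1}\hat P_z)$. Since $z\pm\rho=\cos(\theta\mp\tau)$, the passage to $(\tau,\theta)$ is conformal, and this equation is (\ref{wave}). By analyticity $\hat P$ solves (\ref{wave}) wherever it is defined.

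If $\sum_kP_k(y)(1-x)^k$ solves (\ref{wave}), the terms of order $k$ express $2(k+1)^2P_{k+1}$ through $P_0,\dots,P_k$ and their $y$-derivatives. An analytic solution is thus fixed by its value at $x=1$, so $\hat P=P$ near the event horizon. This proves the claim, and we drop the hat. By continuation $\log P$ stays in the symmetric part of $\g$. Our criterion, applied to $h_\tau$, now shows that (\ref{reg}) holds along the whole axis in $\mathcal D$. In particular $u$ is analytic and positive on $\mathcal D$.

It remains to continue the other fields. By (\ref{reg}), the forms $X^{-2}\star\chi$ and $X^{-1}\star d\psi$ are analytic on $\mathcal D$, and their $dy$-components are divisible by $1-x^2$. The first is closed near $x=1$, hence everywhere. So (\ref{dual}) continues $\omega$ and $\mathcal F$ to $\mathcal D$. When $I\ne0$ it also shows that $\omega$ has a constant value $\omega_-$ at $x=-1$.

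For $K$, put $\partial_\pm=\partial_\tau\pm\partial_\theta$. Inside the hole the three-metric is $e^{2\Gamma}(d\theta^2-d\tau^2)+\sigma^2\rho^2dt^2$, with $e^{2\Gamma}=e^K\sin^2\theta$. Its null Ricci components are $(2\partial_\pm\Gamma\,\partial_\pm\rho-\partial_\pm^2\rho)/\rho$. Thus (\ref{ricci}) gives
\begin{equation}\label{K}
\begin{split}
\sin(\theta\pm\tau)\,\partial_\pm K=\sin\tau\Big\{&\sin\theta\Big[\tfrac12(\partial_\pm\ln u)^2+T(\partial_\pm,\partial_\pm)-2\Big]\\
&\pm2\cos\theta\,\partial_\pm\ln u\Big\}.
\end{split}
\end{equation}
By (\ref{reg}), the right sides are analytic on the whole $(\tau,\theta)$-plane when $\mathcal D$ is the square, and on $|\tau|+|\theta|<\pi$ when it is the triangle. The given $K$ satisfies (\ref{K}) near $\tau=0$. Every line on which $\sin(\theta\pm\tau)$ vanishes crosses $\tau=0$, so the corresponding right side vanishes on a segment of that line, and hence on all of it. We may therefore divide by $\sin(\theta\pm\tau)$.

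The result is an analytic one-form, closed near $\tau=0$ and thus everywhere. Its integral continues $K$. The system (\ref{K}) is invariant under the reflections in the lines $\tau=0,\pi$ and $\theta=0,\pi$. These have fixed points, so $K$ is invariant too, and is analytic in $(x,y)$ on $\mathcal D$. At $\sin\theta=0$, (\ref{K}) shows that $K-2\ln u$ is constant, so $e^K=u^2$ along the whole axis. All remaining field equations hold by analytic continuation.

Let $I\neq0$. At $\tau=\pi$, (\ref{K}) shows that $K$ has a constant value $K_-$. Put $dv=dt+e^{K_-/2}dr/\Delta$ and $\varphi'=\varphi-\omega_-t$. The $(t,r)$-part of (\ref{metric}) becomes
\[
\frac1u\Big[-\Delta\,dv^2+2e^{K_-/2}dv\,dr+\frac{e^K-e^{K_-}}{\Delta}\,dr^2\Big].
\]
The forms $(\omega-\omega_-)dt$, $(1-x^2)dt$ and $dx\wedge dt$ are analytic at $r=r_-$ in these coordinates. So the metric, the scalars and $\mathcal F$ extend analytically across $r=r_-$, which is a non-degenerate Killing horizon of $\partial_t+\omega_-\partial_\varphi$.

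At $\tau=\pi$ the circle (\ref{circle}) is the single point antipodal to $p$. Hence (\ref{sol}) gives the fields on the inner horizon explicitly:
\begin{equation}\label{anti}
g^TP(-1,y)\,g=\Big(\frac{y+1}{y-1}\Big)^{H}g^TP_+(-y)\,g\,\Big(\frac{y+1}{y-1}\Big)^{H}.
\end{equation}
This generalizes the relations between the two horizons found in [3,4,8]. On either horizon the area element is $e^{K/2}\sin\theta\,d\theta\,d\varphi$, so
\begin{equation}\label{area}
A_\pm=4\pi u(\pm1,1)=4\pi u(\pm1,-1).
\end{equation}

We can now compute the energy of the probe, for any value of $I$. Take $g=1$ and define on the event horizon the function
\begin{equation}
L(y)=\|F\|_{P_+(y)}>0,\qquad -1<y<1 .
\end{equation}
Applying (\ref{P}) to $O^TP_+O$, we write $P_+=l^TL^{-H}\M'\,l$, with $l\in\exp(\g_{-1}\oplus\g_{-2})$ and $\log\M'\in\mathfrak l$. The positive number in this decomposition is indeed $L$, because $l$ and $\M'$ commute with $F$.

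For $p$ at the north pole, the circle is $\mu=-\lambda\tan(\tau/2)$, and on it $P_+$ has the constant value $P_+(x)$. The matrix $\mu^{-H}l\mu^H$ is a polynomial in $\lambda$ with polynomial inverse, and equals $1$ at $\lambda=0$. So (\ref{cov}) gives $h_\tau=(L^{-1}\tan^2\frac\tau2)^H\M'$ at the pole. On the other hand, (\ref{chol}) gives $h_\tau=(4u)^{-H}\M$ there. Comparing the $H$-components of the logarithms, we obtain
\begin{equation}\label{axis}
u(x,1)=\frac{1+x}{4(1-x)}\,L(x).
\end{equation}
Substitution in (\ref{laplace}) yields the exact counterpart of (\ref{pci}):
\begin{equation}\label{exact}
E_{tot}(R)=-\frac{2m\,(r_+-R)^2}{L\big((R-r_0)/\sigma\big)},\qquad r_-<R<r_+ .
\end{equation}
The energy at each depth on the axis is thus determined by the fields at one latitude of the event horizon. It has no zero strictly between $r_-$ and $r_+$.

To find its behavior at $r_-$, write $P_+=W^TW$ with
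\[
W=\M^{1/2}\,\big(X^{-H/2}\,nn_S^{-1}\,X^{H/2}\big)\,X^{-H/2}\,n_S .
\]
By (\ref{reg}), the bracket tends to $1$ as $y\to-1$. The map $\Ad(X^{-H/2})$ multiplies $\g_k$ by $X^{-k/2}$. Let $j\in\{-2,\dots,2\}$ be the highest degree present in $\Ad(n_S)F$; it depends only on $q$ and $J$. Then $X^{j/2}L$ has a finite positive limit, and
\begin{equation}\label{exponent}
E_{tot}(R)\sim-c_0\,(R-r_-)^{j/2}\quad\text{as }R\to r_-,\qquad c_0>0 .
\end{equation}
By (\ref{I}), $j=2$ exactly when $I\neq0$, and then $XL\to16|I|$. In this case (\ref{axis}) gives $u(-1,1)\,u(1,-1)=|I|$, and (\ref{area}) gives
\begin{equation}\label{product}
A_+A_-=16\pi^2\,|4J^2+I_4| .
\end{equation}

If $I=0$, then $j<2$ and $E_{tot}/(R-r_-)\to-\infty$. Now $-2E_{tot}/m$ is the squared norm of $\partial_t$ along an axial light ray with affine parameter $R$. At a smooth Killing horizon of any $\partial_t+\Omega\,\partial_\varphi$ it would be a smooth function with a zero. So the axis meets no such horizon in $r_-\le r<r_+$.

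We have proved the following theorem.

\medskip
{\it Let a black hole satisfy the regularity assumptions stated with (\ref{metric}), in a theory of the class [12], with arbitrary exterior matter. Its fields continue analytically along the axis through $r_-<r<r_+$, and the Laplace energy there is (\ref{exact}).

If $4J^2+I_4\ne0$, Laplace's equation (\ref{laplace}) has exactly two roots in $[r_-,r_+]$, namely $R_\pm=r_\pm$, and both are simple. They are the event horizon and a non-degenerate inner Killing horizon. All fields are analytic between and on these horizons, the inner horizon data are (\ref{anti}), and the areas satisfy (\ref{product}).

If $4J^2+I_4=0$, the energy behaves as in (\ref{exponent}) with $j<2$. There is then no second simple root, and no smooth inner Killing horizon meets the axis in $r_-\le r<r_+$.}
\medskip

The probe also measures the areas. Its Newtonian accelerations at the roots are $\kappa_\pm=|V'(R_\pm)|/m=\sigma/u(\pm1,1)$, which are the surface gravities. By (\ref{area}) and (\ref{product}),
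\begin{equation}
A_\pm=\frac{2\pi(R_+-R_-)}{\kappa_\pm},\qquad (R_+-R_-)^2=4\kappa_+\kappa_-\,|4J^2+I_4| .
\end{equation}

Let us recover the result of [2]. For Einstein-Maxwell theory we use complex $3\times3$ matrices, read as real $6\times6$ matrices, with matrix units $e_{ik}$:
\[
H=e_{11}-e_{33},\qquad E=ie_{13},\qquad\psi=\sqrt2\,(\Phi\,e_{12}-\bar\Phi\,e_{23}).
\]
Here $\Phi$ is the complex electromagnetic potential, and $|\Phi|=2|Q|$ at the south pole. Matrix multiplication gives $I_4=Q^4$, so (\ref{product}) reduces to the formula of [4]. It also gives $L=|\mathcal E|^2/X$, where $\mathcal E=X+|\Phi|^2+iY$ is the Ernst potential. On the Kerr-Newman horizon, with $r_0=M$ and $\sigma^2=M^2-a^2-Q^2$,
\[
X=\frac{(r_+^2+a^2)^2(1-y^2)}{r_+^2+a^2y^2},\qquad
\mathcal E=\frac{2(r_+^2+a^2)(1-y)(M+\sigma y+ia)}{r_++iay}.
\]
Then (\ref{axis}) gives $u=R^2+a^2$ on the axis, in agreement with the known metric, and
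\begin{equation}
E_{tot}=\frac m2\,\frac{R^2-2MR+a^2+Q^2}{R^2+a^2}.
\end{equation}
The shell energy (\ref{pci}) is the exact energy multiplied by $1+a^2/R^2$, so the two have the same roots.

The quadratic in (\ref{pci}) even survives distortion, in all our theories, whenever $I_4\ge0$ and $I\ne0$. Put $Q^2=\sqrt{I_4}$ and $u_\pm=A_\pm/4\pi$. Define $M$ from the event horizon by the Christodoulou-Ruffini formula [15], $4M^2u_+=(u_++Q^2)^2+4J^2$, and put $a=J/M$. By (\ref{product}), $4M^2=u_++u_-+2Q^2$. The two numbers $\mathcal R_\pm=(u_\pm+Q^2)/2M$ then have sum $2M$ and product $a^2+Q^2$. Therefore
\begin{equation}
\mathcal R_\pm^2-2M\mathcal R_\pm+a^2+Q^2=0,\qquad A_\pm=4\pi(\mathcal R_\pm^2+a^2).
\end{equation}

Finally, consider a non-degenerate stationary black hole in $D\ge5$ dimensions with $D-3$ commuting rotations, which is vacuum and analytic near its horizon. Let $v_N$ and $v_S$ be the $2\pi$-periodic Killing fields that vanish at the two poles, with signs chosen so that $v_S\neq-v_N$. In five dimensions this covers spherical, lens and ring horizons, with $v_N=v_S$ for a ring.

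Choose a linear form $\ell$ on the rotational Killing fields with $\ell(v_N)=\ell(v_S)=1$, and reduce along its kernel. The reduction is local in the angles. In the Einstein frame it gives a metric (\ref{metric}) with both axes regular, in the theory with $G=SL(D-2,\mathbb R)$. Use a basis consisting of vectors in the kernel followed by one with $\ell=1$, with unit determinant relative to a basis of $2\pi$-periodic generators. The $D$-dimensional areas are then $\mathcal A_\pm=(2\pi)^{D-4}A_\pm$.

Let $\Lambda$ be the Gram matrix of this basis and $\mathbf Y$ the row of its twist potentials. Then [16]
\[
P=\frac1{\det\Lambda}\begin{pmatrix}1&\mathbf Y\\ \mathbf Y^T&\Lambda\det\Lambda+\mathbf Y^T\mathbf Y\end{pmatrix},
\]
and $F$ is the matrix unit in the lower left corner. At a pole where $v$ vanishes, the first row of $n$ is $(1,\mathbf Y)$ and the last column of $n^{-1}$ is $(-\mathbf Yv,\,v)$. The matrix $\Ad(n^{-1})F$ is this column times this row. With $\delta\mathbf Y=\mathbf Y_S-\mathbf Y_N$, (\ref{I}) becomes
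\[
16I=(\delta\mathbf Y v_N)(\delta\mathbf Y v_S).
\]
The Komar angular momenta are $J(v)=(2\pi)^{D-4}\,\delta\mathbf Yv/8$, up to a common sign. So if $J(v_N)J(v_S)\neq0$, the theorem gives an analytic inner horizon, and under any distortion that preserves the symmetries
\begin{equation}
\mathcal A_+\mathcal A_-=(8\pi)^2\,|J(v_N)\,J(v_S)| .
\end{equation}
This agrees with the values known for the isolated five-dimensional Myers-Perry black hole and the doubly spinning black ring [5,6]. The same product of angular momenta occurs in Hollands' area inequality [17].

To sum up, Laplace's condition is exact on the rotation axis, and its potential inside the hole follows from the event horizon data by (\ref{exact}). The single number $4J^2+I_4$ decides whether it has a second simple root, and that root is then a regular inner horizon. The area product conjectured in [9] holds throughout the class considered, without the assumptions of stability and adiabaticity made there. Our proof uses analyticity at the event horizon, $D-2$ commuting Killing fields and the symmetric-space structure. It does not cover the remaining cases of that conjecture, such as a non-zero cosmological constant or Myers-Perry black holes with $D\ge6$.

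\section{References}

\begin{itemize}

\item[{[1]}] J. Michell, Phil. Trans. R. Soc. {\bf 74} (1784) 35; P. S. Laplace (1799), translated in S. W. Hawking, G. F. R. Ellis, {\it The Large Scale Structure of Space-Time} (Cambridge University Press, 1973), Appendix A
\item[{[2]}] V. Pankovi\'c, S. Ciganovi\'c, J. Ivanovi\'c, {\it Generalized Laplace Method for Simple Determination of Kerr-Newman Black Hole Horizon Radius}, arXiv:0811.4297
\item[{[3]}] M. Ansorg, J. Hennig, {\it The inner Cauchy horizon of axisymmetric and stationary black holes with surrounding matter}, Class. Quantum Grav. {\bf 25} (2008) 222001, arXiv:0810.3998
\item[{[4]}] M. Ansorg, J. Hennig, Phys. Rev. Lett. {\bf 102} (2009) 221102, arXiv:0903.5405; J. Hennig, M. Ansorg, Ann. Henri Poincar\'e {\bf 10} (2009) 1075, arXiv:0904.2071
\item[{[5]}] M. Cveti\v c, G. W. Gibbons, C. N. Pope, {\it Universal Area Product Formulae for Rotating and Charged Black Holes in Four and Higher Dimensions}, Phys. Rev. Lett. {\bf 106} (2011) 121301, arXiv:1011.0008
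\item[{[6]}] A. Castro, M. J. Rodriguez, {\it Universal properties and the first law of black hole inner mechanics}, Phys. Rev. D {\bf 86} (2012) 024008, arXiv:1204.1284
\item[{[7]}] D. D. K. Chow, G. Comp\`ere, {\it Black holes in N=8 supergravity from SO(4,4) hidden symmetries}, arXiv:1404.2602
\item[{[8]}] S. Abdolrahimi, A. A. Shoom, {\it Distorted Five-dimensional Electrically Charged Black Holes}, Phys. Rev. D {\bf 89} (2014) 024040, arXiv:1307.4406; for four dimensions, S. Abdolrahimi, V. P. Frolov, A. A. Shoom, arXiv:0905.0178
\item[{[9]}] D. N. Page, A. A. Shoom, {\it The Universal Area Product: An Heuristic Argument}, arXiv:1504.05581
\item[{[10]}] R. S. Ward, Gen. Rel. Grav. {\bf 15} (1983) 105; P. Breitenlohner, D. Maison, {\it On the Geroch group}, Ann. Inst. H. Poincar\'e A {\bf 46} (1987) 215; for a review, M. C. C\^amara, G. L. Cardoso, arXiv:2603.16847
\item[{[11]}] T. Jacobson, {\it When is $g_{tt}g_{rr}=-1$?}, Class. Quantum Grav. {\bf 24} (2007) 5717
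\item[{[12]}] P. Breitenlohner, D. Maison, G. W. Gibbons, {\it 4-dimensional black holes from Kaluza-Klein theories}, Commun. Math. Phys. {\bf 120} (1988) 295
\item[{[13]}] G. Bossard, H. Nicolai, K. S. Stelle, {\it Universal BPS structure of stationary supergravity solutions}, arXiv:0902.4438, Section 2
\item[{[14]}] I. C. Gohberg, M. G. Krein, Uspekhi Mat. Nauk {\bf 13}, no. 2 (1958) 3; see also N. Wiener, P. Masani, Acta Math. {\bf 98} (1957) 111
\item[{[15]}] D. Christodoulou, R. Ruffini, Phys. Rev. D {\bf 4} (1971) 3552
\item[{[16]}] D. Maison, Gen. Rel. Grav. {\bf 10} (1979) 717
\item[{[17]}] S. Hollands, {\it Horizon area-angular momentum inequality in higher-dimensional spacetimes}, Class. Quantum Grav. {\bf 29} (2012) 065006

\end{itemize}

\end{document}
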